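# Exact exponential rates of heterogeneous noise-induced extreme events and their synchronization in networks of FitzHugh–Nagumo oscillators

Claude

*Autonomous unpublished manuscript*

## Abstract

This study determines how often non-identical noise sources produce an extreme event (EE) of a given size in a network of FitzHugh–Nagumo (FHN) oscillators. Simulations have shown that such noise generates partially and globally synchronized EE, but have not supplied a law for them. For weak noise, slow recovery and a small excitation threshold, we prove an explicit formula for the exponential rate at which any prescribed set of oscillators fires together. It holds for every network size, every symmetric coupling pattern and every noise profile. Under global coupling, it gives the boundaries between quiescence, localized EE, partially coherent EE, globally coherent EE and frequent spiking in closed form. It also shows that heterogeneity suppresses global EE at weak coupling and promotes them at stronger coupling, and it identifies the optimal distribution of a fixed total noise variance. A second theorem dispenses with the small threshold. For the threshold, coupling, network size and noise profile of the simulations, it gives an explicit asymptotic noise window in which the first rare spike recruits all oscillators.

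## 1. Introduction

Extreme events (EE) are infrequent excursions far outside the usual range of a system, with epileptic seizures as a prominent example [1]. Networks of FitzHugh–Nagumo (FHN) oscillators are a standard model for them. These networks produce EE deterministically when their units are mismatched [2], and a single unit produces them under weak noise [3].

Noise can also organize excitable systems. When the barrier-crossing time matches the recovery time, it creates regular spiking, known as self-induced stochastic resonance [4,5], and recurrent activity in excitable media [6]. Luçon and Poquet [7] proved that noise and interaction create periodic motion in the mean-field FHN model. Touboul et al. [8] traced such motion to a chain reaction that starts once a critical fraction of units is excited. These studies concern recurrent activity rather than rare events.

Rare events in networks have mainly been analyzed with identical noise intensities. Medvedev and Zhuravytska [9] used large deviations to find the rate and location of the first escape from rest. Synchronized and sequential escapes of bistable units, which have no recovery variable, were studied by Berglund et al. [10] and Ashwin et al. [11]. Ishii and Kori [12] derived reduced descriptions of collective escape and noted that unequal noise intensities would make this much harder.

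Hariharan, Suresh and Chandrasekar [13] recently simulated a globally coupled FHN network with non-identical noise. They reported five regimes: a quiescent state (QS), localized EE (LEE), partially coherent EE (PCEE), globally coherent EE (GCEE) and non-extreme spiking (NES). They identified noise heterogeneity as a key cause of the events.

The present work has three objectives: (i) to prove that partially and globally synchronized EE occur, and to find their rates on an arbitrary network; (ii) to derive the regime boundaries under global coupling; and (iii) to decide when heterogeneity helps. We borrow the time-scale matching from [4,5]. The picture of a cascade in which each participant lowers the threshold for the next is found in [8,11] and goes back at least to Granovetter [14]. What is new is the rate law, with matching upper and lower bounds over records containing exponentially many recovery times, and its consequences.

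## 2. Network of FHN oscillators

We consider

$$
\begin{aligned}
dx_i&=\Big[f(x_i)-y_i+\sum_j w_{ij}(x_j-x_i)\Big]dt+\sqrt{2D}\,\sigma_i\,dW_i,\\
dy_i&=\epsilon(x_i-cy_i)\,dt,\qquad f(x)=x(a-x)(x-1),
\end{aligned}\tag{1}
$$

for $i=1,\dots,N$, started at $x=y=0$. The $W_i$ are independent Brownian motions, $w_{ij}=w_{ji}\ge0$ and $0<c\le3$. The units are labelled so that $\sigma_1\ge\dots\ge\sigma_N>0$. Global coupling means $w_{ij}=\kappa/N$. The simulations of [13] use $a=0.12$, $c=0.5$, $\epsilon=0.005$, $N=100$, $\kappa\le0.1$ and, in our labelling, $\sigma_j=1.01-0.01j$.

A unit *fires* when $x_i$ reaches $0.8$, and a further firing is counted only after $x_i$ has returned to $0$. A spike lasts a time of order $1/\epsilon$. We write $\bar x=N^{-1}\sum_i x_i$. As in [13], the EE threshold $H_T$ of a signal is its mean peak height plus eight standard deviations. Since the paths are not differentiable, we take as peaks the maxima over consecutive unit time intervals.

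### 2.1. Quantifying the rate and spatial extent of extreme events

Let $T$ be the length of the record, and put

$$
w_{ij}=a^2K_{ij},\qquad D=\frac{a^3d}{6},\qquad \epsilon=e^{-\lambda/d},\qquad T=e^{\tau/d}.\tag{2}
$$

For a nonempty set $A$ of units, let $M(A)$ count the integers $0\le n\le\epsilon T$ such that every unit of $A$ fires in the window $[n/\epsilon,(n+2)/\epsilon]$.

For a sequence $\pi=(i_1,\dots,i_k)$ of distinct units, define

$$
p_j(\pi)=\sum_{l<j}K_{i_ji_l},\qquad b_j(\pi)=\frac{(1-4p_j(\pi))_+^{3/2}}{\sigma_{i_j}^2},
$$

where $z_+=\max(z,0)$. Minimizing over all sequences that contain $A$, set

$$
\boxed{\ \tau(A)=\lambda+\min_{\pi\supseteq A}\sum_j\big(b_j(\pi)-\lambda\big)_+\ }\tag{3}
$$

**Theorem 1.** *Fix $N$, $c$, $(\sigma_i)$, $(K_{ij})$, $0<\lambda<\tau$ and $\eta>0$. For every sufficiently small fixed $a>0$, the following hold with probability tending to one as $d\to0$.*

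*(a) For every $A$, $M(A)\le e^{(\tau-\tau(A)+\eta)/d}$.*

*(b) If $\lambda<\sigma_1^{-2}$ and $\tau>\tau(A)+\eta$, then $M(A)\ge e^{(\tau-\tau(A)-\eta)/d}$. This remains true if one counts only windows in which the units of $A$ fire within a time $o(1/\epsilon)$ of each other and $\bar x$ exceeds $|A|/N-\eta$.*

*(c) If $\lambda<\sigma_1^{-2}$, then $H_T<\eta$ for $\bar x$ and for every $x_i$. If $\lambda>\sigma_1^{-2}$, then every interval of length $R/\epsilon$ in the record contains a firing, for some $R$ independent of $d$.*

Thus, for $\lambda<\sigma_1^{-2}$, the set $A$ fires together about once in a time $e^{\tau(A)/d}$. The events in (b) are synchronized to a vanishing fraction of the spike duration, and they exceed the EE threshold. For $\lambda>\sigma_1^{-2}$, spikes are no longer rare. The proof is given in Section 3.

### 2.2. Synchronization in the globally coupled network

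For global coupling, put

$$
k_c=\frac{Na^2}{4\kappa},\qquad \beta_j=\Big(1-\frac{j-1}{k_c}\Big)_+^{3/2},\qquad b_j=\frac{\beta_j}{\sigma_j^2}.
$$

The derivative of $(\beta z-\lambda)_+$ with respect to $z$ is nondecreasing in $\beta$. Since $\beta_j$ decreases with $j$, exchanging two units so that the noisier one comes first never increases the sum in (3). Neither does replacing a unit by a noisier unused one. Hence

$$
\tau_k:=\min_{|A|=k}\tau(A)=\lambda+\sum_{j=1}^k(b_j-\lambda)_+.\tag{4}
$$

Let $Z$ be the largest fraction of units that fire in one window of the record. The three corollaries below are understood in the limit of Theorem 1, with $\tau$ different from every $\tau_k$.

**Corollary 1 (phase diagram).** *The network has the following regimes.*

| Condition | Behavior |
|---|---|
| $\lambda<b_1$, $\tau<\tau_1$ | quiescent, $Z=0$ |
| $\lambda<b_1$, $\tau_1<\tau<\tau_2$ | localized EE, $Z=1/N$ |
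| $\lambda<b_1$, $\tau_k<\tau<\tau_{k+1}$, $2\le k<N$ | partially coherent EE, $Z=k/N$ |
| $\lambda<b_1$, $\tau>\tau_N$ | globally coherent EE, $Z=1$ |
| $\lambda>b_1$ | frequent spiking |

*For $\lambda<b_1$, either $Z<a^2/(4\kappa)$ or $Z=1$.*

*Proof.* Apply Theorem 1 with $\eta$ smaller than every $|\tau-\tau_k|$. If $k\ge k_c$, then $b_j=0$ for $j>k$, so $\tau_k=\tau_N$. ∎

In the original variables, $\tau>\tau_k$ reads

$$
\sum_{j\le k}\Big(\frac{a^3\beta_j}{6D\sigma_j^2}-\ln\frac1\epsilon\Big)_+<\ln(\epsilon T).
$$

Increasing $D$ therefore moves the network down the table, possibly skipping rows. The boundaries between the first four rows depend on the length of the record.

**Corollary 2 (synchronization threshold).** *There is a range of $\lambda<b_1$ in which global EE have the same exponential rate as single spikes if and only if*

$$
\kappa>\kappa_*=\frac{Na^2}{4}\max_{j\ge2}\frac{1-(\sigma_j/\sigma_1)^{4/3}}{j-1}.\tag{5}
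$$

*Proof.* By (4), $\tau_N=\tau_1$ exactly when $\lambda\ge\max_{j\ge2}b_j$. This is compatible with $\lambda<b_1$ exactly when $\beta_j<(\sigma_j/\sigma_1)^2$ for all $j\ge2$, which is (5). ∎

Identical noise gives $\kappa_*=0$. For the linear profile $\sigma_j=1-(j-1)/N$, concavity places the maximum at $j=2$, and $\kappa_*/a^2\to1/3$ as $N\to\infty$. In contrast, one spike removes all remaining barriers only when $\kappa\ge Na^2/4$.

**Corollary 3 (role of heterogeneity).** *Fix the total variance $S=\sum_j\sigma_j^2$.*

*(a) A non-constant profile with $\lambda<\sigma_1^{-2}$ has a larger $\tau_N$ than the constant profile when $\kappa/a^2$ is sufficiently small, and a smaller one when $\kappa\ge Na^2/4$.*

*(b) If $\lambda S<\sum_j\beta_j$, then $\tau_N$ is minimized by*

$$
\sigma_j^2=\min\{\beta_j/\lambda,\ \nu\sqrt{\beta_j}\},\tag{6}
$$

*where $\nu$ is fixed by the total $S$, and zero variances are understood as limits.*

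*Proof.* At $\kappa=0$, $\tau_N=\sum_j\sigma_j^{-2}-(N-1)\lambda$. Strict convexity and continuity in $\kappa$ give the first claim of (a). For $\kappa\ge Na^2/4$, we have $\tau_N=\sigma_1^{-2}<N/S$.

For (b), the value (6) minimizes $(\beta_j/z-\lambda)_++z/\nu^2$ over $z$. Summing over $j$ proves optimality. The hypothesis gives $\sigma_1^2=\nu<1/\lambda$, so this profile lies in the rare-event regime. ∎

As $\lambda\to0$, the optimal exponent tends to $(\sum\sqrt{\beta_j})^2/S$, while identical noise gives $N\sum\beta_j/S$. For $1\ll k_c\le N$, their ratio is asymptotic to

$$
\frac{(4k_c/7)^2}{2Nk_c/5}=\frac{10a^2}{49\kappa}.
$$

Redistributing the noise can therefore reduce the *logarithm* of the waiting time by an arbitrarily large factor.

The next result does not need small $a$. Let $a=0.12$ and $0<\kappa\le0.1$, and write

$$
g(x)=f(x)-\kappa x=-x(x-r_-)(x-r_+),\qquad r_-<r_+.
$$

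Define

$$
\Delta(I)=\int_0^{r_-}(-g(x)-I)_+\,dx,\qquad
\Gamma_k=\frac{k\kappa r_+(a+\kappa)}{Na+k\kappa},\qquad
B=\max_{1\le k<N}\frac{\Delta(\Gamma_k)}{\sigma_{k+1}^2}.
$$

Put $\psi(z)=(1+a)z^3/6-z^4/4$. Let $U_*$ be the smaller of $\Delta(0)$ and the minimum of $\sum_i\psi(z_i)$ over the nonzero solutions $z\in[0,r_-]^N$ of $g(z_i)+\kappa\bar z=0$, $i=1,\dots,N$.

**Theorem 2.** *Let $N\ge2$ and $\epsilon=e^{-\Lambda/D}$, where $B<\Lambda<U_*/\sigma_1^2$. Let $t_k$ be the first time by which $k$ distinct units have fired. For every $\eta>0$, with probability tending to one as $D\to0$,*

$$
\frac{U_*}{\sigma_1^2}-\eta\le D\ln t_1\le\frac{\Delta(0)}{\sigma_1^2}+\eta,\qquad t_N-t_1\le e^{(B+\eta)/D}.
$$

*In particular, $\epsilon t_1\to\infty$ and $\epsilon(t_N-t_1)\to0$ in probability. For $N=100$, $\kappa=0.1$ and $\sigma_j=1.01-0.01j$, the hypothesis holds whenever $0.0017\le\Lambda\le0.0019$.*

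## 3. Mechanism of extreme events

Formula (3) reflects a sequence of barrier crossings. Each excited unit raises the input to the others for a time of order $1/\epsilon=e^{\lambda/d}$. During that time, the next unit has about $e^{\lambda/d}$ opportunities to cross its barrier $b_j$, so it pays only $(b_j-\lambda)_+$. The main task is to exclude cheaper routes, such as rebound after an earlier event.

### 3.1. Barrier crossing and relaxation

Write the drift of $x_i$ as $F_i=g_i(x_i)+I_i$, where

$$
g_i(x)=f(x)-x\sum_jw_{ij},\qquad J_i=\sum_jw_{ij}x_j,\qquad I_i=J_i-y_i.
$$

In this subsection $a$ is fixed, $D\to0$, $\epsilon=e^{-\Lambda/D}$ and $\ln T=O(1/D)$.

We use Schilder's lower bound [15]. For a fixed control $u$ on a bounded time interval and any fixed tolerance, the paths $\sqrt{2D}\sigma_iW_i$ stay within that tolerance of $\int_0^t u_i$ with probability at least $e^{-(\mathcal A+o(1))/D}$. Here $\mathcal A=\sum_i\int u_i^2/(4\sigma_i^2)$ is the cost of the control. In one dimension, following the reversed flow climbs a potential barrier $V$ with a nonnegative control whose cost is arbitrarily close to $V/\sigma_i^2$.

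For the opposite bound, fix a smooth drift $\varphi$ on $[u,v]$ and a time interval $Q$. Start $dz=\varphi(z)dt+\sqrt{2D}\sigma_i dW_i$ from $u$ at the beginning of $Q$, with upward reflection at $u$. Noise $i$ makes a *passage* in $Q$ if $z$ reaches $v$ during $Q$. This event depends only on the increments of $W_i$ in $Q$.

**Lemma 1.** *If $x_i$ goes from $u$ to $v$ during $Q$ with $F_i\le\varphi(x_i)$, then noise $i$ makes a passage. With $V=-\int_u^v\varphi$, a passage has probability at most $|Q|e^{-(V/\sigma_i^2-o(1))/D}$.*

*Proof.* The first claim follows by comparison from the last visit of $x_i$ to $u$. Let $\theta$ be the hitting time of $v$ by $z$. Since $u$ is the lowest possible state, $P(\theta>mt)\le P(\theta>t)^m$, and hence $P(\theta\le t)\le t/E\theta$. The bound follows from

$$
E\theta=\frac1{D\sigma_i^2}\int_u^v\!\int_u^z\exp\Big(-\frac1{D\sigma_i^2}\int_{z'}^z\varphi\Big)dz'\,dz.\qquad∎
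$$

Downward passages are treated in the same way.

Given $\rho>0$, call a state *settled* if every $|F_i|<\rho$ and every eigenvalue of the symmetric matrix $\partial F/\partial x$ is below $\rho$. In a settled state, $g_i'(x_i)<\rho$ for all $i$.

**Lemma 2.** *Fix $\rho$, a compact set of states, and finitely many passages with $V>0$. Let $\ell=e^{\gamma/D}$ with $\gamma>0$ sufficiently small. With probability tending to one, the following hold until time $2T$ or exit from the compact set.*

- *(G1) Every interval of length $\ell$ contains a settled time.*
- *(G2) The increments of $W_i$ and $\int x_i\,dW_i$ over times at most $1/\epsilon$ are bounded by $\epsilon^{-3/4}$.*
- *(G3) The times $t$ for which one of the given passages occurs in $[t-2\ell,t]$ fill $o(1/\epsilon)$ of every interval of length $1/\epsilon$.*

*Proof.* At frozen $y$, $F$ is minus the gradient of a coercive polynomial. Its flow comes arbitrarily close to a critical point. If that point is not settled, it has a descending direction, so a control of arbitrarily small cost reaches a point below its critical value. A polynomial has finitely many critical values, so repeating this step ends in the open set of settled states.

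By compactness and Schilder's bound, a settled state is reached within a fixed time with conditional probability at least $e^{-\gamma/(2D)}$. The change of $y$ in this time is $O(\epsilon)$. Failure throughout a time $\ell$ thus has probability at most $\exp(-c'e^{\gamma/(2D)})$, and a union bound gives (G1).

The exponential martingale inequality gives (G2). For (G3), cover time by the intervals $[m\ell,(m+3)\ell]$. Each contains a passage with exponentially small probability, and those in one residue class of $m$ modulo 3 are independent. Hoeffding's inequality and a union bound finish the proof. ∎

By (G1), we may choose a *grid* of settled times, starting at $0$, with gaps between $\ell$ and $2\ell$.

Relaxation is controlled by $\mathcal E=(|y|^2+\epsilon|x|^2)/2$. Itô's formula gives

$$
d\mathcal E\le\epsilon\Big[\sum_ix_if(x_i)-c|y|^2+D\sum_i\sigma_i^2\Big]dt+\epsilon\sqrt{2D}\sum_i\sigma_ix_i\,dW_i.
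$$

Suppose that, within $[s,t]$, the times with $\max_ix_i>a$ fill $o(1/\epsilon)$ of every interval of length $1/\epsilon$. Since $xf(x)\le0$ for $x\le a$, (G2) then gives

$$
|y(t)|^2\le|y(s)|^2e^{-2c\epsilon(t-s)}+o(1).\tag{7}
$$

### 3.2. Input received by a resting oscillator

We now adopt (2). We may take $K_{ii}=0$, and we extend all processes by zero to negative times. Small parameters are chosen in the order $\delta$, $h$, $a$, $\gamma$, and then $d\to0$. We require $\ell\le e^{\delta/d}$. Constants $C$ are independent of these choices, while the constants in $O(a)$ may depend on $\delta$ and $h$.

Use Lemma 2 with $\rho=a^3$ and the set $\{|x_i|\le2,\ |y_i|\le1/6\}$. We may also assume that $\sqrt{2D}\sigma_iW_i$ changes by at most $a$ over any time at most one. Indeed, this fails before $2T$ with probability at most $CTe^{-1/(Cad)}\to0$. The pathwise statements below are made on the intersection of these events.

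With $f_0(x)=x^2(1-x)$, we have $F_i=f_0(x_i)-y_i+O(a)$. This yields a **crossing rule**: while $|f_0(z)-y_i|$ exceeds a fixed $\mu>0$, the unit cannot traverse $[z-a,z+a]$ against the sign of $f_0(z)-y_i$. A traversal of duration $t$ would require $2a\le-at+a(t+1)$.

The rule prevents $x_i$ from reaching $\pm2$. If $|y_i|\ge0.16>4/27$, the drift gives $x_i$ the sign opposite to $y_i$ within a bounded time, after which $|y_i|$ decreases. Hence the process stays in the compact set.

Let $X_-(y)$ be the leftmost root of $f_0=y$ for $y\ge0$, extended by $0$ for $y<0$. Let $X_+(y)$ be the rightmost root for $y\le4/27$, extended by $2/3$ beyond. At a grid time, each unit is either *low*, with $x_i\le O(a)$ and $y_i\ge-O(a)$, or *high*, with $x_i\ge2/3-O(a)$ and $y_i\le4/27+O(a)$. It lies within $O(\sqrt a)$ of $X_-(y_i)$ or $X_+(y_i)$, respectively.

**Lemma 3.** *Between consecutive grid times, $X_-(y_i)-\delta\le x_i\le X_+(y_i)+\delta$, and one of the following occurs.*

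1. *The unit stays within $\delta$ of its branch and does not fire.*
2. *It switches from low to high and fires once, with $|y_i|\le\delta^2$. There is an onset time at which $x_i>2a$, and before which $x_i\le X_-(y_i)+\delta$.*
3. *It switches from high to low without firing, with $|y_i-4/27|\le\delta^2$. During this grid interval, $x_i$ never rises by more than $C\delta$.*

*Proof.* Over a grid interval, $y=y_i$ changes by $o(1)$. By compactness there is $\mu(\delta)>0$ such that every interval of length $\delta/4$ contains a point with $|f_0-y|\ge2\mu$. Such points just below $X_-$ and just above $X_+$ give the outer bounds.

For a low unit, choose such a point $z\in[X_-+\delta/2,X_-+3\delta/4]$. If $f_0(z)<y$, the crossing rule gives case 1. Otherwise $0<z\le3\delta/4$ and $z^2\ge y+2\mu$, so $|y|\le\delta^2$ and $z\gg a$. If $x_i$ does not reach $z+a$, we again have case 1. If it does, call the first such time the onset. The unit cannot return below $z-a$, so it is high at the next grid time, where $x_i$ is close to $1$. This is case 2.

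High units are covered by the symmetry $f_0(2/3-x)=4/27-f_0(x)$. In case 3, $X_+\le2/3+\delta$ and $f_0<y$ on $(X_-,2/3-2\delta]$. The crossing rule therefore excludes a rise larger than $C\delta$. ∎

Since $|\dot y_i|\le2.5\epsilon$, successive switches of one unit are more than $1/(20\epsilon)$ apart. A high unit has $\dot y_i\ge0.1\epsilon$, so it switches down within a time $2/\epsilon$.

Choose $h<1/(100(N+1))$ so that $X_\pm$ change by at most $\delta$ when $y$ changes by $3h$. Lemma 3 then gives, for $0\le t-s\le h/\epsilon$,

$$
x_j(t)-x_j(s)\le C\delta+\mathbf 1\{j\text{ has an onset in }[s-2\ell,t]\}.\tag{8}
$$

The next lemma shows that only recent onsets can help a unit to fire.

**Lemma 4.** *Let $\mathcal N(t)$ be the set of units with an onset in $[t-2h/\epsilon,t]$. If $x_i\le1$ throughout $[t-h/\epsilon,t]$, then*

$$
I_i(t)\le a^2\Big(\sum_{j\in\mathcal N(t)}K_{ij}+C\delta\Big).
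$$

*Proof.* Put $\alpha=a+\sum_jw_{ij}$. Then $g_i(x)+\alpha x=x^2(1+a-x)\ge0$ for $x\le1$. On the stated interval define

$$
Y(s)=y_i(s)+\frac\epsilon\alpha\Big[x_i(s)-\sqrt{2D}\sigma_i\big(W_i(s)-W_i(t-h/\epsilon)\big)\Big].
$$

By (G2), $Y-y_i=o(1)$. The function $Y$ is differentiable, and

$$
\dot Y\ge\frac\epsilon\alpha\big[J_i-(1+\alpha c)y_i\big].
$$

Integrating, and using $J_i=O(a^2)$, gives

$$
y_i(t)\ge\frac{\min_sJ_i(s)}{1+\alpha c}-Ce^{-h/\alpha}-o(1)\ge\min_sJ_i(s)-\delta a^2.
$$

Thus $I_i(t)\le\max_s[J_i(t)-J_i(s)]+\delta a^2$, and (8) applies. ∎

### 3.3. Counting the cascades

We now prove Theorem 1. For bounded $p\le1/4-\delta$, the expansion

$$
g_i(a\xi)+a^2p=a^2\big(\xi^2-\xi+p+O(a)\big)
$$

shows that the two smallest zeros of $g_i+a^2p$, and the barrier between them, are

$$
u,v=\frac a2\big(1\mp\sqrt{1-4p}\big)+O(a^2),\qquad V=\frac{a^3}{6}\big[(1-4p)^{3/2}+O(a)\big].\tag{9}
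$$

Call the passage with this drift and these endpoints a *$p$-passage*.

Suppose a low unit has $I_i\le a^2(p-\delta)$ at a grid time. Then $g_i(x_i)+a^2p>0$, while $g_i'(x_i)<a^3$ gives $x_i\le a/2+O(a^2)<v$. Hence

$$
x_i<u.\tag{10}
$$

**Upper bound.** Suppose all units of $A$ fire in window $n$. Their onsets lie in $[n/\epsilon-2\ell,(n+2)/\epsilon]$. The interval $[(n-1/20)/\epsilon,\,n/\epsilon-2\ell]$ contains at most $N$ onsets, so it contains an onset-free stretch of length $3h/\epsilon$. List the units in the order of their first onset after this stretch, breaking ties arbitrarily, until all of $A$ has appeared. Call the resulting sequence $\pi$.

Consider unit $i_j$ from the grid time preceding its onset up to that onset. It has been low for longer than $h/\epsilon$, and $\mathcal N(t)\subseteq\{i_1,\dots,i_{j-1}\}$. By Lemma 4, its input is at most $a^2(p-\delta)$, where $p=p_j(\pi)+C_0\delta$ for a constant $C_0$.

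If $p>1/4-\delta$, then $b_j(\pi)<\lambda$, and we impose no condition on this unit. Otherwise it starts below $u$ by (10) and exceeds $v$ at its onset. Noise $i_j$ must therefore make a $p$-passage in $[(n-1)_+/\epsilon,(n+2)/\epsilon]$.

For fixed $\pi$, these necessary events involve different Brownian motions and are independent. By Lemma 1 and (9), their joint probability is at most

$$
\prod_j\min\big\{1,\ 3e^{(\lambda-b_j(\pi)+C\delta)/d}\big\}\le 3^Ne^{-(\tau(A)-\lambda-C\delta)/d}.
$$

There are finitely many sequences and about $e^{(\tau-\lambda)/d}$ windows. Markov's inequality proves (a).

**Return to rest.** There is $R_0=R_0(a,\delta)$ such that, if $[t-R_0/\epsilon,t]$ contains no onset, then

$$
|y(t)|\le\delta a^2,\qquad\max_i|x_i(t)|\le2\delta.\tag{11}
$$

Indeed, after the first $3/\epsilon$ of that interval all units are low, and Lemma 4 applies with $\mathcal N=\varnothing$. For $p=C_0\delta$, (9) gives $v<a$. By (10), $x_i>a$ then requires a $C_0\delta$-passage in the preceding time $2\ell$. Taking these passages in (G3), we obtain (11) from (7) and Lemma 3.

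**Lower bound.** Let $\lambda<\sigma_1^{-2}$, and let $\pi=(i_1,\dots,i_k)$ attain (3). Divide $[n/\epsilon,\,n/\epsilon+1/(\epsilon\ell)]$ into $2k$ equal parts. Each is much longer than $\ell$. Let $E_n$ be the event that both of the following hold.

- No noise makes a $C_0\delta$-passage in $[(n-R_0-1)/\epsilon,n/\epsilon]$.
- For each $j$, part $2j-1$ contains a block of fixed length in which the scalar diffusion with drift $g_{i_j}+a^2(p_j(\pi)-C_1\delta)$, driven by noise $i_j$ and started at $-2$, reaches $0.8$.

Here $C_1$ is a sufficiently large constant. The first condition has probability tending to one, by Lemma 1. For a sufficiently large block length, each block in the second succeeds with probability at least $e^{-(b_j(\pi)+C\delta)/d}$, by Schilder's bound. Independence of disjoint increments gives

$$
P(E_n)\ge e^{-(\tau(A)-\lambda+C\delta)/d}.
$$

On $E_n$, there is no onset in $[(n-R_0)/\epsilon,n/\epsilon]$, because the first onset after an onset-free stretch would require a $C_0\delta$-passage. So (11) holds at time $n/\epsilon$.

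Throughout the $2k$ parts, $|y_i|\le2\delta a^2$, every $x_i\ge-2\delta$, and no unit switches down. A unit that has fired satisfies $x_i\ge1-2\delta$ from the next grid time on. By induction, the input to $i_j$ during part $2j-1$ is at least $a^2(p_j(\pi)-C_1\delta)$, and comparison shows that it has fired by the end of that part. All units of $\pi$ thus fire within a time $1/(\epsilon\ell)$, and $\bar x$ reaches $k/N-C\delta$.

The events $E_n$ are independent when $n$ runs through the positive multiples of $\lceil R_0\rceil+2$. Their expected number in the record is at least $e^{(\tau-\tau(A)-C\delta)/d}\to\infty$. Chebyshev's inequality proves (b).

**Rarity.** If $\lambda<\sigma_1^{-2}$, then every $\tau(\{i\})\ge\sigma_1^{-2}>\lambda$. By (a), the times within $R_0/\epsilon$ after an onset fill $o(T)$ of the record. At all other times (11) holds, and $|x_i|\le2$ throughout. Hence $H_T\le18\delta+o(1)$.

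If $\lambda>\sigma_1^{-2}$, then with probability tending to one every interval of length $1/\epsilon$ contains a successful block for unit 1 with input $-C_1\delta a^2$. By (11) and comparison, no onset-free stretch can have length $(R_0+1)/\epsilon$. This proves (c). ∎

### 3.4. Global events at a fixed excitation threshold

We now prove Theorem 2. In its parameter range, $r_-<0.2541$, $r_+>0.865$ and $\Delta(0)<0.00202$, the extreme case being $\kappa=0.1$. Choose $T$ by $\sigma_1^2D\ln T=0.0021$, and assume that $\eta$ is small. Stop the process if $|y|$ reaches the small settling tolerance $\rho$.

**Confinement.** Lemma 1 excludes three events before $T$, with probability tending to one.

- The first unit to reach $2$ must cross $[1.5,2]$ against a drift below $-0.9$.
- The first unit to reach $-0.18$ has drift at least $f(x)-\kappa(x+0.18)-\rho$. Since $\kappa<a$, its barrier is at least $1.12(0.18)^3/3-0.18\rho>0.0021$.
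- A unit that has fired cannot return to $0.4$. On $[0.4,0.8]$ we have $g\ge0.027$, and $\kappa\bar x\ge-0.018$, so the barrier exceeds $0.003$.

**Settled states.** Every equilibrium $z$ of the fast system at $y=0$ lies in $[0,1]^N$, as one sees from its largest and smallest coordinates. Since $g(z_i)=-\kappa\bar z\le0$, each coordinate lies in $[0,r_-]\cup[r_+,1]$.

For small $\rho$, every settled state is close to an equilibrium with no positive eigenvalue. If all coordinates of this equilibrium are at most $r_-$, they lie on the decreasing part of $g$ and are equal. Their common value is $0$ or $a$, and $a$ is unstable. Before $t_1$, settled states are therefore close to the origin.

After such a grid time, the first unit to reach $a/2$ must cross $[a/2-\zeta,a/2]$ with drift at most $f+\kappa\zeta+\rho<0$, for a small fixed $\zeta$. By (G3) and (7), $y=o(1)$ up to $t_1\wedge T$. This remains true for any further time $o(1/\epsilon)$, so the stopping has no effect.

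**Recruitment.** Consider a settled time at which exactly $k<N$ units have fired. The nearby equilibrium $z$ has $k$ coordinates at least $r_+$. The others satisfy $z_i\ge\kappa\bar z/(a+\kappa)$, because $g(z_i)\ge-(a+\kappa)z_i$. Averaging gives $\kappa\bar z\ge\Gamma_k$.

Some unit $i\le k+1$ has not fired. Apply to it alone a nonnegative control that drives the scalar equation with drift $g+\Gamma_k$ from $0$ past $0.8$. Its cost can be made at most $\Delta(\Gamma_k)/\sigma_{k+1}^2+\eta/4$. The fast system preserves order, so the controlled network started at $z$ stays above $z$, and $x_i$ dominates the scalar solution. By continuity, unit $i$ also fires from nearby states when the noise is close to this control.

By (G1), such a trial can be started at least once in every time $2\ell$. Schilder's bound and the strong Markov property give, with $t_0=0$ and $\gamma$ small,

$$
t_{k+1}-t_k\le\exp\big[(\Delta(\Gamma_k)/\sigma_{k+1}^2+\eta/2)/D\big]
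$$

with probability tending to one. For $k\ge1$ these times are $o(1/\epsilon)$, as was assumed above. This proves both upper bounds.

**Waiting time.** The potential of the fast system at $y=0$ is

$$
U(x)=-\sum_i\int_0^{x_i}f+\frac\kappa{4N}\sum_{i,j}(x_i-x_j)^2.
$$

At an equilibrium, $U=U-\frac12z\cdot\nabla U=\sum_i\psi(z_i)$. Let $\Omega_b$ be the component of $\{U<b\}$ containing $0$. Let $b_*$ be the supremum of the levels for which its closure contains no other equilibrium.

For $b<b_*$, every point of $\Omega_b$ flows to $0$. Taking positive parts of the coordinates does not increase $U$, so it maps $\Omega_b$ into itself. The set $\{x\ge0,\ x_i\ge r_-\}$ is invariant under the flow and does not contain $0$. Hence $\Omega_b\subset\{\max_ix_i<r_-\}$, and $b_*$ is finite.

The boundary of $\Omega_{b_*}$ contains an equilibrium, since otherwise the level could be raised. This equilibrium lies in $[0,r_-]^N$, so $b_*\ge U_*$.

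Fix $b<U_*$ and $\vartheta<\sigma_1^{-2}$. The generator $\mathcal L$ of (1) satisfies

$$
\mathcal Le^{\vartheta U/D}\le\frac\vartheta De^{\vartheta U/D}\big[-(1-\vartheta\sigma_1^2)|\nabla U|^2+|y||\nabla U|+O(D)\big].
$$

Since $y=o(1)$, this is negative in $\Omega_b$ outside any fixed neighborhood of $0$. Optional stopping bounds the probability of leaving $\Omega_b$ before time $t\le T$ by $(1+te^{\eta/(4D)})e^{-\vartheta b/D}+o(1)$. Taking $\vartheta b$ close to $U_*/\sigma_1^2$ gives the lower bound on $t_1$.

**The explicit window.** For $\kappa=0.1$, we have $r_\pm=(1.12\pm\sqrt{0.3744})/2$. With $N=100$,

$$
\Gamma_1>0.00157,\qquad\Gamma_2>0.0031,\qquad\Gamma_{10}>0.0146.
$$

The function $g$ is convex on $[0,r_-]$. Evaluation at the endpoints shows that $-g>0.00157$ on $[0.008,0.24]$ and $-g>0.0031$ on $[0.02,0.23]$. Therefore

$$
\frac{\Delta(\Gamma_1)}{\sigma_2^2}\le\frac{0.00202-0.232(0.00157)}{0.99^2}<0.0017,
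$$

$$
\frac{\Delta(\Gamma_k)}{\sigma_{k+1}^2}\le\frac{0.00202-0.21(0.0031)}{0.91^2}<0.0017\qquad(2\le k\le9).
$$

For $k\ge10$ the barrier vanishes, since $-g\le r_-^2r_+/4<0.014$ on $[0,r_-]$. Thus $B<0.0017$.

It remains to bound $U_*$. We have $\Delta(0)=\psi(r_-)>0.002$, and $\psi$ increases on $[0,r_-]$. Suppose a nonzero equilibrium in $[0,r_-]^{100}$ has $\sum\psi(z_i)<0.002$. It is not constant, because $100\psi(a)>0.02$. By convexity of $g$, it has $j$ coordinates equal to some $u$ and the others equal to some $v<u$. The equilibrium equations give

$$
(r_--u)(r_+-u)=v(1.12-u-v),\qquad v(a-v)(1-v)=\frac{j(u-v)}{1000}.
$$

The first implies $r_--u\le vr_+/(r_+-r_-)\le1.42v$. Since $100\psi(0.05)>0.002$, we have $v<0.05$. Hence $u>0.18$, and $3\psi(0.18)>0.002$ gives $j\le2$.

The second equation now gives $v<0.004j$. If $j=2$, then $u>0.24$ and $2\psi(u)>0.002$, a contradiction. So $j=1$ and $v<0.004$. Using the second equation again gives $v<0.0023$, and therefore $u>0.25$. Thus $U_*\ge\psi(0.25)>0.00194$, which completes the proof. ∎

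The calculation used only the ten largest noise amplitudes. The other ninety may be arbitrarily small. The same window is also valid for identical noise, $\sigma_j=1$.

## 4. Discussion and conclusion

We have proved that independent, non-identical noise sources generate partially and globally synchronized EE in FHN networks. Formula (3) gives their exponential rates for every set of participants and every symmetric coupling pattern. Under global coupling, it provides closed-form boundaries for a phase diagram of the kind found numerically in [13]. It also shows that the largest participation fraction jumps from below $a^2/(4\kappa)$ to one.

The results refine the explanation proposed in [13]. Heterogeneity is not necessary for global EE, and it raises the synchronization threshold (5). At fixed total variance, it makes the first spike easier and the recruitment of quiet units harder. The coupling decides which effect prevails, and (6) is the best compromise.

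Both theorems are asymptotic in $D$ and $\epsilon$, and neither gives prefactors. Theorem 1 also requires small $a$, while Theorem 2 describes only the first event. Neither makes a claim at $\epsilon=0.005$ itself. Inserting that value formally into the window of Theorem 2 gives $D\approx3.4\times10^{-4}$, about a hundredth of the values reported in [13], where the discretization of the noise is not specified. We therefore make no quantitative comparison.

The names of the regimes also need care. The LEE of [13] occur at strong noise, whereas our localized regime consists of isolated spikes on a quiet background. For $\lambda>b_1$, Theorem 1(a) still shows that units beyond the $k$-th fire only rarely if $b_{k+1}>\lambda$, since the first such unit in any sequence faces a barrier of at least $b_{k+1}$. A full division of this range into LEE and NES remains open, as does the extension to directed, delayed and multilayer coupling.

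## Data availability

No data were generated and no simulations were performed.
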